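# Cost Preserving Dependent Rounding with Optimal Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial time algorithm that rounds a fractional bipartite assignment, preserves its cost and degrees, and approximately maintains given linear functions on the edges at each vertex. For $k$ functions of value $\mu$, Rohwedder, Rouhani, and Wennmann [ICALP'25] achieved an error of $O(\log k+\sqrt{\mu\log k})$. Our error does not depend on $k$. It depends on $\mu$ and on the largest sum $\Delta\le k$ of squared coefficients of one edge, and it is optimal up to a constant factor for all $\mu$ and $\Delta$. The bound follows from a single condition that includes both the Chernoff bound and the Komlós bound. It also holds for matroid bases, with no restriction on the functions.

As an application, we improve the approximation ratio of the Budgeted Santa Claus Problem from $O(\log n)$ to a constant, without violating the budget. A separate argument lowers this constant to $20$.

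## 1 Introduction

Many approximation algorithms end with the same task. A fractional solution $x\in[0,1]^E$ has to be replaced by some $X\in\{0,1\}^E$, and linear functions $a_1,\dots,a_k\in[-1,1]^E$ should change as little as possible. There are two general ways to bound the error. Independent rounding and a Chernoff bound give an error that is small when the variance is small, but grows with $k$. Discrepancy theory instead considers the influence of a single variable. Guo, Fang, and Lu recently proved the Komlós conjecture and then gave an algorithm for it [GFL26]. This yields an error of $O(\sqrt\Delta)$ whenever $\sum_j a_{je}^2\le\Delta$ for all $e$.

In allocation problems, $X$ must also satisfy hard constraints. Gandhi, Khuller, Parthasarathy, and Srinivasan [GKPS06] showed that Chernoff bounds survive degree constraints in a bipartite graph, provided that each function is supported on the edges at one vertex. Some restriction of this kind is necessary, because a long even cycle has only two perfect matchings. Rohwedder, Rouhani, and Wennmann added a hard bound on the cost.

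**Proposition 1** ([RRW25]). *Consider a bipartite graph with edge set $E$, vectors $x\in[0,1]^E$ and $c\in\mathbb R^E$, and functions $a_1,\dots,a_k\in[0,1]^E$, each supported on the edges at one vertex. A randomized polynomial time algorithm finds, with constant probability, an $X\in\{0,1\}^E$ that rounds every degree up or down, has $c^\top X\le c^\top x$, and changes each $a_j$ by $O(\log k+\sqrt{a_j^\top x\cdot\log k})$.*

This leads to the following question.

> *What is the smallest error that cost and degree preserving rounding can guarantee?*

### Our contributions

We answer the question up to a constant factor. In our main theorem, each function has its own target error $t_j$.

**Theorem 2.** *Let $G=(A\cup B,E)$ be bipartite, $x\in[0,1]^E$, and $c\in\mathbb R^E$. Let each of $a_1,\dots,a_k\in[-1,1]^E$ be supported on the edges at one vertex. Let $t_j\ge1$ and $\sigma_j^2>0$ satisfy $\sigma_j^2\ge\sum_e a_{je}^2x_e(1-x_e)$ and*

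$$\sum_{j=1}^k\Big(\frac{a_{je}}{t_j}\Big)^2\Big(1+\frac{t_j}{\sigma_j^2}\Big)^{-t_j}\le1\qquad\text{for all }e\in E.\tag{1}$$

*Then a deterministic polynomial time algorithm computes $X\in\{0,1\}^E$ with the following properties, where $\kappa$ is an absolute constant.*

- ***Cost Preservation.*** $c^\top X\le c^\top x$.
- ***Concentration.*** $|a_j^\top X-a_j^\top x|\le\kappa t_j$ *for all $j$.*
- ***Degree Preservation.*** $X(\delta(v))\in\{\lfloor x(\delta(v))\rfloor,\lceil x(\delta(v))\rceil\}$ *for all $v$.*

Both factors in (1) are at most $1$. The second is the Chernoff tail bound for a deviation of $t_j$, up to a constant in the exponent. Keeping only this factor gives the usual union bound, and keeping only the first gives the Komlós condition. To state the resulting tradeoff, define for $\mu>0$ and $\Delta\ge3$

$$\operatorname{err}(\mu,\Delta)=\begin{cases}\sqrt\Delta&\text{if }\mu\ge\Delta,\\[2pt] \sqrt{\mu\ln(2\Delta/\mu)}&\text{if }\ln\Delta\le\mu<\Delta,\\[2pt] 1+\dfrac{\ln\Delta}{\ln(2\ln(\Delta)/\mu)}&\text{if }\mu<\ln\Delta.\end{cases}$$

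**Theorem 3.** *If $\Delta\ge3$ and $\sum_ja_{je}^2\le\Delta$ for all $e$, then Theorem 2 applies with $t_j=O(\operatorname{err}(\sigma_j^2,\Delta))$.*

*Conversely, for all $\mu>0$ and $\Delta\ge3$ there is an instance with at most $\Delta$ functions $a_j\in\{0,1\}^E$, each with $a_j^\top x\le\mu$, in which every cost and degree preserving $X$ changes some $a_j$ by $\Omega(\operatorname{err}(\mu,\Delta))$.*

In Proposition 1 we can take $\sigma_j^2=a_j^\top x$ and $\Delta=\max\{3,k\}$, so Theorem 3 implies it. If each edge occurs in a bounded number of functions, the error drops to $O(1)$. Even for $\Delta=k$ the bound improves, for example to $O(\log k/\log\log k)$ when $a_j^\top x\le1$.

The conclusion of [RRW25] asks for cost preserving rounding of matroid bases. We obtain it with the same error. As in [CVZ10], we also cover matroid intersection under a condition on the supports. Call two elements *equivalent* in a matroid if exchanging them is an automorphism.

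**Theorem 4.** *Let $x$ lie in the intersection of two matroid polytopes. For each $j$, suppose that the elements of $\operatorname{supp}(a_j)$ are pairwise equivalent in one of the two matroids. Under (1), a deterministic polynomial time algorithm finds a common independent set $X$ with the cost and concentration guarantees of Theorem 2. Every rank constraint that is tight for $x$ is tight for $X$.*

If the second matroid is free, the supports are arbitrary. In particular, a fractional basis of any matroid is rounded to a basis.

Our application is the *Budgeted Santa Claus Problem* of [RRW25]. There are players $\mathcal P$, $n$ resources with values $v_j\ge0$, assignment costs $c_{ij}\ge0$, and a budget $C$. We assign each resource to at most one player, at total cost at most $C$, and maximize the smallest total value of a player. The paper [RRW25] gives an $O(\log n)$-approximation and asks for a constant.

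**Theorem 5.** *The Budgeted Santa Claus Problem has a deterministic polynomial time $20$-approximation algorithm.*

Section 3 derives a large constant ratio from Theorem 2. The appendix obtains $20$ by combining techniques of [BZ26] and [DRZ20].

### Other related work for dependent rounding

Our algorithm extends the Komlós algorithm of Guo, Fang, and Lu [GFL26], which builds on [BJ26, GK26]; see also the exposition [Ban26]. From it we take four ingredients:

- the weighted Gram matrix of squared coefficients;
- a diagonal reserve for terms that enter this matrix later;
- the deletion of dominant coefficients;
- the dimension count that produces a direction of negative curvature.

We introduce different weights. They are small powers of exact moment generating functions, scaled by the tail bounds in (1), and they give the dependence on the variance. We also run the algorithm inside the faces of a polytope, and use a resolvent in place of the largest eigenvalue. The principle that a constant fraction of free dimensions suffices for concentration appears in Bansal's work on iterated rounding [Ban19].

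Harris and Srinivasan [HS19] replace $k$ by the largest $\ell_1$ column norm in Chernoff-type packing bounds, for assignments with degree constraints on one side. For matroids and columns with at most $\Delta$ nonzero entries, Bansal and Nagarajan [BN16] obtain error $O(\sqrt\Delta\log|E|)$. Bérczi, Liu, Reis, and Tarnawski [BLRT26] obtain $2\Delta$ with cost preservation. Ercan [Erc26] studies vector balancing in convex order, including rounding under exchange constraints. General reductions can add cost preservation to suitable face preserving rounding schemes [STKZ26, BZ26], but they inherit the error of the given scheme. To our knowledge, the tradeoff of Theorem 3 is new.

### Other related work for the Santa Claus problem

With costs in $\{0,1\}$ and $C=0$, the problem is the restricted assignment variant, which is NP-hard to approximate within a factor below $2$ [BS06]. For this variant, Feige [Fei08] proved a constant integrality gap, and $(4+\varepsilon)$-approximations are known [CM19, DRZ20]. These results do not handle costs.

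### Notation

We write $N=|E|$, $z(S)=\sum_{e\in S}z_e$, and $\delta(v)$ for the edges at $v$. The all-ones vector is $\mathbf 1$, and $\preceq$ is the semidefinite order. Inputs are rational, and matroids are given by independence oracles.

## 2 Budgeted Dependent Rounding

We derive Theorems 2 and 4 from one statement about polytopes. For a point $z$ of a polytope $P$, let $V(z)$ be the linear space parallel to the smallest face containing $z$. We say that $P$ *leaves room* for $a_1,\dots,a_k$ if
$$\dim V(z)\ge\tfrac14|S_1\cup\dots\cup S_k|$$
whenever $z\in P$ and each $S_j\subseteq\operatorname{supp}(a_j)$ consists of fractional coordinates of $z$ and is empty or has at least four elements.

**Theorem 6.** *Let $P\subseteq[0,1]^E$ be a polytope with integral vertices over which linear functions can be optimized in polynomial time. Suppose that $P$ leaves room for $a_1,\dots,a_k\in[-1,1]^E$. Let $x\in P$ and $c\in\mathbb R^E$, and let $t_j,\sigma_j^2$ be as in Theorem 2.*

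*Then in deterministic polynomial time one can find a vertex $X$ of the smallest face containing $x$ with $c^\top X\le c^\top x$ and $|a_j^\top X-a_j^\top x|\le\kappa t_j$ for all $j$, where $\kappa=10202$.*

The following lemma gives Theorems 2 and 4, since both polytopes are integral and admit efficient optimization [Sch03]. All lemmas of this section are proved in Section 2.1.

**Lemma 7.** *Under the assumptions of Theorem 2, the polytope $\{z\in[0,1]^E:\lfloor x(\delta(v))\rfloor\le z(\delta(v))\le\lceil x(\delta(v))\rceil\text{ for all }v\}$ leaves room for $a_1,\dots,a_k$. So does the matroid intersection polytope under the assumptions of Theorem 4.*

The algorithm moves a point $z$ from $x$ in small steps at constant cost. When a function has moved too far, it is temporarily held fixed. A potential ensures that few functions are fixed at any time, so that we can always continue.

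**Normalization.** Let $K=100$ and $\hat a_j=a_j/t_j$. We call $\hat a_j$ a *row*. Put $q_j=\max\{(1+t_j/\sigma_j^2)^{-t_j},1/k\}$ and choose a rational $p_j\le1$ with $q_j\le p_j\le2q_j$. By (1),
$$\sum_jp_j\hat a_{je}^2\le4\qquad\text{for all }e.\tag{2}$$
Let $L_j=\ln(1/p_j)$ and $\theta_j=\max\{1,L_j\}$. Then
$$L_j\le t_j\ln(1+t_j/\sigma_j^2),\qquad L_j\le\ln k,\qquad\theta_j^2p_j\le1.$$

**Phases.** Each row has a shrinking set $S_j$ of tracked coordinates. Let $b_j\in\mathbb R^E$ have entries $\hat a_{je}^2$ on $S_j$ and $0$ elsewhere, and let $m_j=\mathbf 1^\top b_j$. A row with $S_j=\emptyset$ is finished and is ignored from then on. Define thresholds
$$\bar m_{j,0}=K/p_j,\qquad\bar m_{j,r}=p_j4^{-r}\quad(r\ge1).$$
Row $j$ is in phase $r_j=0$ if $m_j>\bar m_{j,0}$. It is in phase $r_j=r\ge1$ if $\bar m_{j,r}<m_j\le\bar m_{j,r-1}$.

A *cleanup* repeatedly deletes from $S_j$ any coordinate $e$ that is integral in $z$ or is *dominant*, meaning $\hat a_{je}^2>m_j/K$. It recomputes $m_j$ after each deletion and updates the phases at the end. Initially $z=x$ and $S_j=\operatorname{supp}(a_j)$. We formally set all $r_j=0$ and perform a cleanup.

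After a cleanup, every nonempty $S_j$ has at least $K$ elements. A dominant coordinate can exist only when $m_j<K$. Hence, in phase $0$, the set $S_j$ contains all fractional coordinates of $\operatorname{supp}(a_j)$.

**Weights.** On entering a phase $r\ge1$, row $j$ receives a *drift* $d_j=0$ and two *weights* $w_j^+=w_j^-=1$. For this phase, define the affine functions
$$\varphi^\pm_{je}(\zeta)=1-\zeta+\zeta\exp(\pm2^{r-1}\theta_j\hat a_{je}).$$
A step from $z$ to $z'$ updates
$$d_j\leftarrow d_j+\sum_{e\in S_j}\hat a_{je}(z'_e-z_e),\qquad w_j^\pm\leftarrow w_j^\pm\prod_{e\in S_j}\bigg(\frac{\varphi_{je}^\pm(z_e')}{\varphi_{je}^\pm(z_e)}\bigg)^{1/K}.$$
The row is *dangerous* if $|d_j|\ge50Kr2^{-r}$.

All steps use directions from the space $H$ of vectors $h\in V(z)$ that satisfy

- $c^\top h=0$;
- $\hat a_j^\top h=0$ and $\sum_e\hat a_{je}^2(1-2x_e)h_e=0$ for every row in phase $0$;
- $\sum_{e\in S_j}\hat a_{je}h_e=0$ for every dangerous row.

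**Potential.** For $r_j\ge1$, let $\omega_j=2^{-r_j}p_j/(16\,\bar m_{j,r_j-1})$. Define
$$D=\frac18\sum_j2^{-r_j}p_j\operatorname{diag}(b_j),\qquad M=D+\sum_{j:\,r_j\ge1}\omega_j(w_j^++w_j^-)\,b_jb_j^\top.$$
The matrix $M$ is positive semidefinite and entrywise nonnegative. By (2), $D\preceq I/2$. We maintain $M\prec I$ and use the potentials
$$\Phi=\mathbf 1^\top(I-M)^{-1}\mathbf 1,\qquad\Psi=\Phi-\|z\|_2^2.$$

**Lemma 8.** *A cleanup preserves $M\prec I$ and does not increase $\Phi$.*

**Lemma 9.** *If all steps so far used directions from $H$, then every dangerous row satisfies $\omega_j(w_j^++w_j^-)m_j^2\ge K$.*

Given a direction $h$, let $M(s)$, $\Phi(s)$, and $\Psi(s)$ be the values after a step to $z+sh$ and before the next cleanup. The next lemma is the core of the proof.

**Lemma 10.** *Suppose that after a cleanup $M\prec I$, some row is unfinished, and all previous steps used directions from $H$. Then $H$ contains a unit vector with $\Phi''(0)\le0$.*

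**Lemma 11.** *Let $\tau=1/(C_0k^3N^8)$ for a sufficiently large absolute integer constant $C_0$. Suppose that $M\prec I$, $\Phi\le4N$, and $\|h\|_2\le1$. Then $M(s)\prec I$ and $|\Phi'''(s)|\le1/(4\tau)$ for all $s\in[0,\tau]$ with $z+sh\in[0,1]^E$.*

*Proof of Theorem 6.* While some row is unfinished, repeat the following.

1. Find $h\in H$ with $\frac12\le\|h\|_2\le1$, $\Phi''(0)\le\frac18$, and $\Psi'(0)\le\tau/32$.
2. Move to $z+sh$ for the largest $s\le\tau$ with $z+sh\in P$.
3. Perform a cleanup.

Finally, output a cheapest vertex $X$ of the smallest face containing $z$.

We claim that $M\prec I$ and $\Psi\le2N+1$ throughout, which implies $\Phi\le4N$. Before the first cleanup $M=D\preceq I/2$, so $\Psi\le2N$. Cleanups preserve the claim by Lemma 8. Step 1 is possible by Lemma 10, after changing the sign of $h$ if necessary. Since $\Psi''(0)=\Phi''(0)-2\|h\|_2^2\le-3/8$, Taylor's theorem and Lemma 11 give
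$$\Psi(s)\le\Psi(0)+s\tau/32-s^2/8.$$
A step with $s=\tau$ therefore lowers $\Psi$ by at least $\tau^2/16$. A shorter step raises $\Psi$ by at most $1/N$ and reaches a face of smaller dimension, which happens at most $N$ times. This proves the claim. As $\Psi\ge-N$, there are $O(N/\tau^2)$ steps.

The point $z$ never leaves its current face and keeps its cost. Hence $X$ lies in the smallest face containing $x$, and $c^\top X\le c^\top x$.

Next, we bound the error of row $j$. Steps in phase $0$ contribute nothing. In phase $r\ge1$, one step changes $d_j$ by at most $\tau\sqrt{m_j}\le2^{1-r}$. Once the row is dangerous, $d_j$ stays fixed for the rest of the phase. The drifts of all phases thus contribute at most
$$\sum_{r\ge1}\big(50Kr2^{-r}+2^{1-r}\big)=100K+2.$$
It remains to account for coordinates after their deletion. Integral coordinates never move again. Deleting a dominant coordinate $e$ lowers $\sqrt{m_j}$ by at least
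$$\frac{\hat a_{je}^2}{2\sqrt{m_j}}\ge\frac{|\hat a_{je}|}{2\sqrt K}.$$
Since $m_j<K$ at the first such deletion, these coordinates have $\sum_e|\hat a_{je}|\le2K$. In total, $|\hat a_j^\top(X-x)|\le102K+2=\kappa$.

Finally, we check the running time. Faces, step lengths, and the final vertex are computable from the optimization oracle [GLS88]. The equations of $H$ come from facets of $P$ and from the input, and do not involve the entries of $z$. So $H$ has an orthogonal rational basis whose encoding length is bounded by a fixed polynomial. We obtain $h$ as an approximate minimizer of the quadratic form $\Phi''(0)$ on the unit sphere of $H$, written in this basis. The tolerances in Step 1 and the bound $\|(I-M)^{-1}\|\le4N$ from the proof of Lemma 11 make polynomially many bits of precision sufficient. Each step then multiplies the common denominator of $z$ by a number of polynomial length. All hard constraints are maintained exactly. ∎

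### 2.1 Omitted Proofs of Dependent Rounding

*Proof of Lemma 7.* Let $F$ be the set of fractional coordinates of $z$. We construct two families of *blocks* with three properties:

- the blocks of each family are disjoint subsets of $F$ of size at least two;
- $V(z)$ consists of the vectors supported on $F$ that sum to zero on every block;
- for each $j$, there is a family in which $S_j$ is contained in a block or meets no block.

This suffices, because $\dim V(z)$ is at least $|F|$ minus the number of blocks. To evaluate this difference, give each element a credit of $1/2$ per family, and deduct $1/|Y|$ if it lies in a block $Y$ of that family. No credit becomes negative. Each element of $S_j$ keeps at least $1/4$ in the family from the third property.

In the bipartite case, the blocks are the nonempty sets $\delta(v)\cap F$ for which $z(\delta(v))$ is an integer, with one family for each side. An integral sum cannot contain exactly one fractional term, so all three properties hold.

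For each matroid, take a maximal chain of tight sets. By uncrossing, it spans all tight rank constraints. The blocks are the nonempty intersections of $F$ with the differences of consecutive sets. The first two properties follow as before.

For the third, we show that no tight set $T$ separates equivalent elements $e,f\in F$. Suppose that $f\in T$ and $e\notin T$. From $z_e>0$ we get $\operatorname{rk}(T+e)>\operatorname{rk}(T)$, and from $z_f<1$ we get $\operatorname{rk}(T-f)=\operatorname{rk}(T)$. Equivalence gives $\operatorname{rk}(T-f+e)=\operatorname{rk}(T)$. Then $T-f$ spans $e$, a contradiction. ∎

*Proof of Lemma 8.* Deleting coordinates decreases $M$ entrywise and keeps it nonnegative. This does not increase its spectral radius or the series $\Phi=\sum_{i\ge0}\mathbf 1^\top M^i\mathbf 1$.

Now let row $j$ move to a later phase $r$. Its old rank-one term disappears, and $D$ decreases by at least $\frac182^{-r}p_j\operatorname{diag}(b_j)$. Cauchy–Schwarz gives $b_jb_j^\top\preceq m_j\operatorname{diag}(b_j)$. Since $m_j\le\bar m_{j,r-1}$, the new term satisfies
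$$2\omega_jb_jb_j^\top\preceq\tfrac182^{-r}p_j\operatorname{diag}(b_j).$$
Thus $M$ does not increase in the semidefinite order, and neither does $(I-M)^{-1}$. ∎

*Proof of Lemma 9.* Let row $j$ be in phase $r\ge1$. Fix a sign and put $\theta=2^{r-1}\theta_j$. The function
$$f_e(\zeta)=\ln\varphi_{je}^\pm(\zeta)\mp\theta\hat a_{je}\zeta$$
equals $\ln\mathbb E\exp(\pm\theta\hat a_{je}(\xi-\zeta))$ for a Bernoulli variable $\xi$ with mean $\zeta$. It is nonnegative by Jensen's inequality.

Let $S^\circ$ and $z^\circ$ be $S_j$ and $z$ at the start of the phase. For $e\in S^\circ$, let $\tilde z_e$ be the current value of $z_e$, or its value at deletion if $e$ has been deleted. The updates telescope to
$$K\ln w_j^\pm=\pm\theta d_j+\sum_{e\in S^\circ}\big(f_e(\tilde z_e)-f_e(z_e^\circ)\big)\ \ge\ \pm\theta d_j-\sum_{e\in S^\circ}f_e(z_e^\circ).\tag{3}$$

We claim that the last sum is at most $K\theta_j$. By Hoeffding's lemma, it is at most $\theta^2\bar m_{j,r-1}/8$. For $r\ge2$ this equals $\theta_j^2p_j/8\le1/8$. For $r=1$ and $L_j\le1$ it equals $K/(8p_j)\le K$.

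This leaves $r=1$ and $\theta=L_j>1$. All steps before this phase took place in phase $0$, so $\sum_ea_{je}^2(1-2x_e)(z_e^\circ-x_e)=0$. Concavity of $\zeta(1-\zeta)$ then gives
$$\sum_ea_{je}^2z_e^\circ(1-z_e^\circ)\le\sum_ea_{je}^2x_e(1-x_e)\le\sigma_j^2.$$
A centered variable $Y$ with $|Y|\le1$ satisfies $\ln\mathbb Ee^{\vartheta Y}\le(e^\vartheta-1-\vartheta)\operatorname{Var}Y$ for $\vartheta\ge0$. We apply this with $\vartheta=L_j/t_j\le\ln(1+t_j/\sigma_j^2)$ and obtain
$$\sum_{e\in S^\circ}f_e(z_e^\circ)\le\sigma_j^2(e^\vartheta-1-\vartheta)\le\sigma_j^2\vartheta(e^\vartheta-1)\le\vartheta t_j=\theta_j.$$
This proves the claim.

If the row is dangerous, then (3) shows that one of its weights $w$ has $\ln w\ge(25r-1)\theta_j\ge24r\theta_j$. Inserting the thresholds, for both $r=1$ and $r\ge2$, gives
$$\omega_jm_j^2\ge\omega_j\bar m_{j,r}^2\ge p_j^48^{-r}/(64K).$$
Therefore,
$$\ln(\omega_jwm_j^2/K)\ge24r\theta_j-4L_j-r\ln8-\ln(64K^2)\ge(24-4-3-14)\,r\theta_j>0.\qquad∎$$

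*Proof of Lemma 10.* Let $U=\bigcup_jS_j$ and $n=|U|\ge K$. Since $P$ leaves room, $\dim V(z)\ge n/4$. We show that at most $17n/K<n/4$ linear equations on $h\in V(z)$ enforce both $h\in H$ and $\Phi''(0)\le0$.

Index the weights by pairs $i=(j,\pm)$ with $r_j\ge1$. Let $J$ be the matrix with rows $\sqrt{\omega_jw_i}\,b_j^\top$, so that $M=D+J^\top J$. With $\mathbf 1_U$ the indicator vector of $U$, the bound $M\prec I$ gives
$$\sum_i\omega_jw_im_j^2=\|J\mathbf 1_U\|_2^2\le n.\tag{4}$$
By (4) and Lemma 9, at most $n/K$ rows are dangerous. By (2), $\sum_jp_jm_j\le4n$, so at most $4n/K$ rows are in phase $0$. Including the cost, $H$ is cut out of $V(z)$ by at most $1+8n/K+n/K\le10n/K$ equations.

We now compute $\Phi''(0)$. For $i=(j,\pm)$, let $g_{ie}=(\varphi_{je}^\pm)'/\varphi_{je}^\pm(z_e)$ if $e\in S_j$, and $g_{ie}=0$ otherwise. Since $\varphi_{je}^\pm$ is affine, at $s=0$ we have
$$(\ln w_i)'=\gamma_i:=\frac{g_i^\top h}{K},\qquad(\ln w_i)''=-\frac1K\sum_eg_{ie}^2h_e^2.$$
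Put $R=(I-M)^{-1}$ and $u=R\mathbf 1$, and define
$$\xi_i=\gamma_i(Ju)_i,\qquad\Gamma=\sum_i(Ju)_i^2\,g_ig_i^\top.$$
The vector $\xi$ is linear in $h$. It satisfies $M'u=J^\top\xi$ and $\|\xi\|_2^2=h^\top\Gamma h/K^2$. Let $\Gamma_0$ be the diagonal part of $\Gamma$. Then
$$\Phi''(0)=u^\top M''u+2u^\top M'RM'u=\|\xi\|_2^2-\frac1Kh^\top\Gamma_0h+2\,\xi^\top JRJ^\top\xi.\tag{5}$$

To control the last term, let $Q=J(I-D)^{-1}J^\top$. From $M\prec I$ we get $Q\prec I$ and $JRJ^\top=Q(I-Q)^{-1}$. As there are no dominant coordinates, $\|b_j\|_2^2\le m_j^2/K$. Together with $D\preceq I/2$ and (4), this gives
$$\operatorname{tr}Q\le2\sum_i\omega_jw_i\|b_j\|_2^2\le2n/K.$$
So at most $4n/K$ eigenvalues of $Q$ exceed $1/2$. We require $\xi$ to be orthogonal to their eigenvectors. Then $\xi^\top JRJ^\top\xi\le\|\xi\|_2^2$, and (5) becomes
$$\Phi''(0)\le\frac1K\Big(\frac3Kh^\top\Gamma h-h^\top\Gamma_0h\Big).$$

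Finally, restrict to the coordinates with $\Gamma_{ee}>0$. They lie in $U$, and $\Gamma$ vanishes outside them. The positive semidefinite matrix $\Gamma_0^{-1/2}\Gamma\Gamma_0^{-1/2}$ has trace at most $n$, so at most $3n/K$ of its eigenvalues exceed $K/3$. We require $\Gamma_0^{1/2}h$ to be orthogonal to their eigenvectors. Then $\Phi''(0)\le0$. In total we used at most $(10+4+3)n/K$ equations. ∎

*Proof of Lemma 11.* For $e\in S_j$, the exponent $2^{r-1}\theta_j|\hat a_{je}|$ is at most $\max\{1,\ln k\}$ if $r=1$. If $r\ge2$, it is at most $\theta_j\sqrt{p_j}\le1$. Hence $|\varphi'/\varphi|\le3k$ on $[0,1]$ for every function $\varphi=\varphi_{je}^\pm$ in use.

Let $\Lambda=3kN$. For $\ell\le3$, the $\ell$-th derivative of $\ln w_i$ is at most $\Lambda^\ell$ in absolute value, so $|w_i^{(\ell)}|\le5\Lambda^\ell w_i$. As long as $M(s)\prec I$, it follows that $\|M^{(\ell)}(s)\|\le5\Lambda^\ell$ for $\ell=1,2,3$.

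The nonnegative matrix $M$ has a nonnegative unit eigenvector $v$ for its largest eigenvalue $\lambda$. Since $\mathbf 1^\top v\ge1$, we have $1/(1-\lambda)\le\Phi\le4N$. For $s\le1/(40N\Lambda)$, continuity now gives $\|M(s)-M\|\le1/(8N)$. Thus $M(s)\prec I$ and $\|(I-M(s))^{-1}\|\le8N$.

The derivative $\Phi'''(s)$ is a sum of a constant number of terms $\mathbf 1^\top Y\mathbf 1$. Each $Y$ is a product of at most four resolvents and of derivatives of $M$ of total order three. Hence $|\Phi'''(s)|=O(N^5\Lambda^3)=O(k^3N^8)$. ∎

### 2.2 The Optimal Error

*Proof of Theorem 3.* For the upper bound, write $\mu=\sigma_j^2$ and $t=3\operatorname{err}(\mu,\Delta)\ge1$. Condition (1) follows for all $t_j\ge t$ once we show $t^2(1+t/\mu)^t\ge\Delta$. This is clear for $\mu\ge\Delta$.

If $\ln\Delta\le\mu<\Delta$, let $\ell=\ln(2\Delta/\mu)$, so that $\ln2\le\ell\le2\mu$. Then $t/\mu\le3\sqrt2$, and hence $t\ln(1+t/\mu)\ge t^2/(3\mu)\ge\ell$. Moreover, $t^2e^\ell=18\ell\Delta\ge\Delta$.

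If $\mu<\ln\Delta$, let $\rho=\ln(\Delta)/\mu$. Then $t/\mu\ge3\rho/\ln(2\rho)\ge\sqrt{2\rho}$, and hence $t\ln(1+t/\mu)\ge\ln\Delta$.

We turn to the lower bound. A single edge with value $\min\{\mu,1/2\}$, cost $-1$, and coefficient $1$ forces an error of at least $1/2$. We may therefore assume that $\operatorname{err}(\mu,\Delta)$ exceeds a large constant.

For integers $s\ge1$ and $d\ge2$, take vertices $o$, $u_i$, and $w_{il}$, where $i\le s$ and $l\le d$. The edges $ow_{il}$ have value $1/d$, and the edges $w_{il}u_i$ have value $1-1/d$. All costs are zero. A degree preserving $X$ selects exactly one edge $ow_{i,f(i)}$ for each $i$, so it corresponds to some $f\in\{1,\dots,d\}^s$. For $g\in\{1,\dots,d\}^s$, let $a_g$ be the indicator of the edges $ow_{i,g(i)}$. Then $a_g^\top x=s/d$, and $a_g^\top X$ counts the positions where $f$ and $g$ agree.

If $\mu<\ln\Delta$, choose $d=\lceil2\rho\rceil\le(2\rho)^2$ and $s=\lfloor\ln\Delta/(2\ln(2\rho))\rfloor$. Use all $d^s\le\Delta$ functions. We have $s/d\le\mu$, and $a_f$ has error at least $s/2$.

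If $\mu\ge\ln\Delta$, let $\nu=\min\{\mu,\Delta\}$ and $\ell=\ln(2\Delta/\nu)\le2\nu$. Then $\operatorname{err}(\mu,\Delta)=\Theta(\sqrt{\nu\ell})$, so $\nu$ is large. Choose $d=2$, an even $s\in[\nu/100,\nu/50]$, and $y=\lfloor\sqrt{s\ell}/120\rfloor\le s/8$. For even $s$ and integral $0\le y\le s/8$, it is known that [MV08, Proposition 7.3.2]
$$\Pr[\operatorname{Bin}(s,\tfrac12)\ge s/2+y]\ge\tfrac1{15}e^{-16y^2/s}.$$
For our parameters, the right side is at least $e^{-\ell}/15=\nu/(30\Delta)$. Choose $\lfloor\Delta\rfloor$ vectors $g$ independently and uniformly. A fixed $X$ has all errors below $y$ with probability at most $e^{-\nu/60}<2^{-s}$. By a union bound, some choice of functions forces error at least $y=\Omega(\sqrt{\nu\ell})$ on all $2^s$ roundings. ∎

## 3 Application to the Budgeted Santa Claus Problem

### 3.1 Linear Programming Formulation

We use the relaxation of [RRW25], which is based on [DRZ20]. Fix a target $T>0$ and a ratio $\alpha$. A resource is *big* if its value is at least $T/\alpha$, and *small* otherwise. We index big resources by $b$ and small ones by $s$. The program $\mathrm{LP}(T)$ has nonnegative variables $x_{ib},y_i,z_{is}$ and the constraints

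$$\sum_bx_{ib}+y_i=1,\qquad\sum_sv_sz_{is}=Ty_i,\qquad z_{is}\le y_i,$$
$$\sum_ix_{ib}\le1,\qquad\sum_iz_{is}\le1,\qquad\sum_{i,b}c_{ib}x_{ib}+\sum_{i,s}c_{is}z_{is}\le C.$$

It is feasible if $T\le\mathrm{OPT}$. Indeed, in an optimal allocation, let each player with a big resource keep only one such resource. For the other players, set $y_i=1$ and scale the bundle down to value $T$.

Given a solution, define for players with $y_i>0$
$$q_{is}=z_{is}/y_i\in[0,1],\qquad\bar c_i=\sum_sc_{is}q_{is}.$$
Set both quantities to zero for the other players. Then $\sum_iy_iq_{is}\le1$ for every $s$, and $\sum_sv_sq_{is}=T$ whenever $y_i>0$. The total cost is $\sum_{i,b}c_{ib}x_{ib}+\sum_i\bar c_iy_i$.

### 3.2 Technical Goals

Call an allocation *$\gamma$-good* if it has the following properties.

1. Big resources are assigned integrally and small ones fractionally, each at most once in total.
2. Every player gets a big resource or value at least $T/\gamma$ from small resources.
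3. The cost is at most $C$.

We will find a $\gamma$-good allocation for a constant $\gamma$. In [RRW25], the load of every small resource is bounded, which loses a logarithmic factor. We only bound the average load within the bundle of each selected player. These averages form a symmetric matrix, whose columns we can control.

### 3.3 Rounding of Big Resources

**Lemma 12.** *Let $o$ be a vertex of a bipartite graph, let $x\in[0,1]^E$, and let $c\in\mathbb R^E$. Let $W\in[0,1]^{E\times E}$ be symmetric and zero outside $\delta(o)\times\delta(o)$, with $Wx\le\mathbf 1$. In polynomial time one can find a cost and degree preserving $X\in\{0,1\}^E$ with $(WX)_e\le36\kappa^2$ whenever $X_e=1$.*

*Proof.* We round one binary digit at a time, as in [LSV86]. To round a point $x'$ to the grid $2^{-i}\mathbb Z^E$, apply Theorem 2 to the fractional part of $2^ix'$, using only the edges where this part is nonzero. Then add the integer part and divide by $2^i$. This does not increase the cost or enlarge the support. Every coordinate and every degree stays within any integer bounds that it satisfied before.

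Choose $\ell$ with $N\le2^\ell<2N$, and round $x$ to $x^\ell\in2^{-\ell}\mathbb Z^E$ without any linear functions. For $i=\ell-1,\dots,0$, we round $x^{i+1}$ to $x^i\in2^{-i}\mathbb Z^E$. Let $\beta_i$ be the maximum of $1$ and all values $(Wx^i)_e$ with $x_e^i>0$. Then $\beta_\ell\le2$.

In round $i$, the linear functions are the rows of $W$ indexed by $Y=\operatorname{supp}(x^{i+1})$. For $f\in Y$, symmetry gives
$$\sum_{e\in Y}W_{ef}^2\le2^{i+1}\sum_eW_{fe}x_e^{i+1}\le2^{i+1}\beta_{i+1}.$$
So (1) holds with all $t_j=\lceil(2^{i+1}\beta_{i+1})^{1/2}\rceil$. After division by $2^i$, we obtain
$$\beta_i\le\beta_{i+1}+3\kappa2^{-i/2}\sqrt{\beta_{i+1}},\qquad\text{and hence}\qquad\sqrt{\beta_i}\le\sqrt{\beta_{i+1}}+\tfrac32\kappa2^{-i/2}.$$
Summing over $i$ gives $\sqrt{\beta_0}\le6\kappa$. Take $X=x^0$. ∎

**Lemma 13.** *From a solution of $\mathrm{LP}(T)$, one can compute a $(1+36\kappa^2)$-good allocation in polynomial time.*

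*Proof.* We use the graph of [RRW25]. Join player $i$ to each big resource $b$ by an edge of value $x_{ib}$ and cost $c_{ib}$. If $y_i>0$, also join $i$ to an extra vertex $o$ by an edge of value $y_i$ and cost $\bar c_i$. On the edges at $o$, define
$$W_{ii'}=\frac1T\sum_sv_sq_{is}q_{i's}\in[0,1].$$
This matrix is symmetric, and $Wy\le\mathbf 1$ because $\sum_{i'}y_{i'}q_{i's}\le1$.

Apply Lemma 12. Every player selects exactly one edge, and every big resource is selected at most once. Let $\mathcal Q$ be the set of players who select $o$, and let $\ell_s=\sum_{i\in\mathcal Q}q_{is}$. Give each $i\in\mathcal Q$ the fraction $q_{is}/(1+\ell_s)$ of resource $s$. No resource is overused. Player $i$ pays at most $\bar c_i$, so the total cost is at most $C$. Jensen's inequality with the weights $v_sq_{is}/T$ shows that this player receives value
$$\sum_s\frac{v_sq_{is}}{1+\ell_s}\ \ge\ \frac{T}{1+\sum_{i'\in\mathcal Q}W_{ii'}}\ \ge\ \frac T{1+36\kappa^2}.\qquad∎$$

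### 3.4 Rounding of Small Resources

For the remaining fractional assignment, we use the method of Shmoys and Tardos in the following form.

**Lemma 14** ([ST93]; see [RRW25, Section 3.4]). *Suppose that a fractional assignment uses each resource at most once and gives value at least $T'$ to each player of a set $\mathcal Q$. In polynomial time one can find an integral assignment of no larger cost that gives each of them value at least $T'-\max_sv_s$.*

### 3.5 Approximation Factor

*Proof of Theorem 5.* Suppose that we can turn any solution of $\mathrm{LP}(T)$ into a $\gamma$-good allocation, and set $\alpha=2\gamma$. By Lemma 14, we obtain an integral allocation within the budget. Every player gets a big resource or value at least $T/\gamma-T/\alpha=T/\alpha$.

Scale the values to integers. Binary search finds an integer $T\ge0$ for which we have such an allocation and $\mathrm{LP}(T+1)$ is infeasible. Then $\mathrm{OPT}\le T$, so we have a $2\gamma$-approximation. Lemma 13 supplies a constant $\gamma$, and Lemma 16 in the appendix supplies $\gamma=10$. ∎

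## 4 Conclusion

The error of cost preserving rounding is now determined up to a constant factor, as a function of the variance and the column norm. We have not tried to optimize $\kappa$. For the Budgeted Santa Claus Problem, our ratio of $20$ does not match the $4+\varepsilon$ known without costs. It remains open whether the budget makes the problem harder to approximate.

## A Appendix

### A.1 A Smaller Constant for the Budgeted Santa Claus Problem

We follow the strategy of Blauth and Zenklusen [BZ26]. Lagrange multipliers turn the cost into a prize on a face. We find an independent set with enough prize and complete it using a separately computed basis. That basis comes from the following result, which does not involve costs.

**Proposition 15** ([DRZ20]). *Let each element $i$ of a matroid have a set $R_i$ of permitted resources. Suppose that a point $y$ of the base polytope and numbers $z_{is}\in[0,y_i]$, $s\in R_i$, satisfy $\sum_iz_{is}\le1$ for all $s$ and $\sum_sv_sz_{is}\ge Ty_i$ for all $i$. For fixed $\varepsilon>0$, one can find in polynomial time a basis and disjoint sets of permitted resources for its elements, each of value at least $(\frac13-\varepsilon)T-\frac13\max_sv_s$.*

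**Lemma 16.** *From a solution of $\mathrm{LP}(T)$, one can compute a $10$-good allocation in polynomial time.*

*Proof.* Scale the values so that $T=1$. Let $R_i$ be the set of small resources with $c_{is}\le10\bar c_iv_s$. Any fractional bundle of value $1/10$ from $R_i$ costs at most $\bar c_i$. Set $q_{is}=0$ outside $R_i$, leaving $\bar c_i$ unchanged. By Markov's inequality, we still have $\sum_sv_sq_{is}\ge9/10$ whenever $y_i>0$.

For each big resource $b$, add a dummy player who takes the unassigned part of $b$ at no cost. This player has $y_i=1-x_{ib}$ and $\bar c_i=0$. Its set $R_i$ consists of a new private resource of value $1$ and cost $0$, with $q_{is}=1$. Now $(x,y)$ lies in the integral polytope
$$P=\Big\{(x,y)\ge0:\ \sum_bx_{ib}+y_i=1\text{ for all }i,\ \ \sum_ix_{ib}=1\text{ for all }b\Big\}.$$
Its cost $g(x,y)=\sum_{i,b}c_{ib}x_{ib}+\sum_i\bar c_iy_i$ is at most $C$.

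*From costs to prizes.* Let $(x',y')$ minimize $g$ over $P$ subject to $y'\le\frac32y$. Let $\pi\ge0$ be optimal multipliers for these additional constraints. Then $\pi^\top y'=\frac32\pi^\top y$. Moreover, every point $(X,Y)$ of the smallest face $F$ of $P$ containing $(x',y')$ minimizes $g(X,Y)+\pi^\top Y$ over $P$. Comparing with $(x,y)$ gives
$$(X,Y)\in F\ \text{ and }\ \pi^\top Y\ge\pi^\top y\quad\Longrightarrow\quad g(X,Y)\le C.\tag{6}$$

The vertices of $F$ are the matchings in $\operatorname{supp}(x')$ that cover all big resources and leave only players of $Z=\operatorname{supp}(y')$ unmatched. The sets of unmatched players are therefore the bases of a matroid $\mathcal M$, namely the dual of a transversal matroid restricted to $Z$. The point $y'$ lies in its base polytope. Independence can be tested by bipartite matching.

*Collecting the prize.* Scan $Z$ in order of nonincreasing $\pi_i$. Maintain an independent set $I$ and the used fraction $u_s$ of each small resource. Add $i$ to $I$ if $I+i$ is independent and $\sum_sv_s\min\{q_{is},1-u_s\}\ge9/40$. In that case, give $i$ value exactly $9/40$ from the unused parts of $R_i$.

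Consider the state after a prefix $Z'$ of the scan. The players spanned by $I$ have total $y'$-mass at most $|I|$. Every other player of $Z'$ failed the second test. Since $\min\{q_{is},1-u_s\}\ge q_{is}(1-u_s)$, such a player satisfies
$$\sum_sv_sq_{is}u_s>\tfrac9{10}-\tfrac9{40}=\tfrac{27}{40}.$$
On the other hand,
$$\sum_iy_i'\sum_sv_sq_{is}u_s\le\tfrac32\sum_sv_su_s=\tfrac{27}{80}|I|.$$
These players thus have mass at most $|I|/2$, and $y'(Z')\le\frac32|I|$. As this holds for every prefix, summation by parts shows that the final set has $\pi(I)\ge\frac23\pi^\top y'=\pi^\top y$.

*Completing the basis.* Split every small resource into $100$ equal pieces. Apply Proposition 15 to $\mathcal M$ and $y'$, with $z_{is}=\frac23y_i'q_{is}$ on each piece of $s$, target $3/5$, and $\varepsilon=1/100$. This gives a basis $B'$ and a second fractional allocation. In it, every player $i\in B'$ gets value at least $9/50$ from $R_i$.

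Extend $I$ to a basis $\mathcal Q\subseteq I\cup B'$. Give the players of $I$ their shares in the first allocation, scaled by $4/9$. Give those of $\mathcal Q\setminus I$ their shares in the second allocation, scaled by $5/9$ and trimmed to value $1/10$. No resource is overused. Every $i\in\mathcal Q$ receives value $1/10$ at cost at most $\bar c_i$.

Assign the big resources according to a vertex of $F$ with unmatched set $\mathcal Q$. Since $\pi(\mathcal Q)\ge\pi(I)\ge\pi^\top y$, implication (6) bounds the total cost by $C$. Removing the dummy players leaves a $10$-good allocation. ∎
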